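# A short proof of near-optimal bounds for extremal independent set reconfiguration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D(n,k)$ be the largest length of a shortest token-jumping sequence between two independent $k$-sets of an $n$-vertex graph. Bousquet, Durain, Pierron and Thomassé proved that $D(n,3)\ge n^2e^{-O(\sqrt{\log n})}$, and obtained the exponent $2\lfloor k/3\rfloor$ for general $k$. We give a short proof from first principles that treats all $k$ at once and uses neither progression-free sets nor gluing. It yields the optimal exponent $k-1$, and so also proves their conjecture that $D(n,4)=n^{3-o(1)}$. We also shorten the proof of their upper bound $o(n^{k-1})$.

## 1. Introduction

For a graph $G$, the *configuration graph* $\mathcal R_k(G)$ has the independent $k$-sets of $G$ as its vertices. Two sets are adjacent if they share $k-1$ vertices. Such a step is a *jump*, and it is a *slide* if the two exchanged vertices are adjacent in $G$. Let $D(n,k)$ be the largest diameter of a component of $\mathcal R_k(G)$, over all $n$-vertex graphs $G$.

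### Previous results

Bousquet, Durain, Pierron and Thomassé [3] introduced $D(n,k)$ and showed that $D(n,2)=n-2$. Their main theorem is

$$D(n,3)\ge n^2e^{-O(\sqrt{\log n})}. \tag{1}$$

For every fixed $k\ge3$ they also proved

$$n^{2\lfloor k/3\rfloor}e^{-O_k(\sqrt{\log n})}\le D(n,k)=o(n^{k-1}). \tag{2}$$

These are Theorems 2, 3 and 5 in the arXiv version of [3]. The lower bounds also hold for sliding. The authors asked whether $D(n,4)$ is superquadratic and conjectured that $D(n,4)=n^{3-o(1)}$. As evidence they cited Gowers and Janzer [5], who constructed graphs with $n^{k-1-o(1)}$ copies of $K_k$, no two sharing a $K_{k-1}$. I know of no later improvement or other proof of (1) or (2).

### What is new

**Theorem 1.** *For every $k\ge 3$ there is a constant $C_k$ such that, for all sufficiently large $n$,*

$$D(n,k)\ge n^{k-1}e^{-C_k\sqrt{\log n}}.$$

*The same bound holds for sliding.*

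The case $k=3$ is (1). For every $k\ge4$ the exponent is larger than that in (2). Together with the upper bound, the theorem gives $D(n,k)=n^{k-1-o(1)}$ for every fixed $k\ge3$.

The proof of (1) in [3] has three stages:

1. It takes a large progression-free set from Behrend's theorem [2].
2. It builds a circulant graph of prime order and classifies its independent triples by residues modulo 4, obtaining many separate paths.
3. It joins these paths by gadgets and analyses the possible shortcuts.

For larger $k$, it then modifies the construction modulo 8 and uses induction on $k$.

The proof below needs none of these stages and quotes no outside result. It consists of one observation about sums (Lemma 2), the usual back-and-forth path in a grid (Lemma 3), and one formula, (4). Section 5 gives a separate short proof of the upper bound in (2).

### Sources of ideas

Using a quadratic function in dimension about $\sqrt{\log n}$ is Behrend's idea [2], and it also underlies [5]. Abboud, Lewi and Williams [1] turn a sum constraint into pairwise constraints by squaring it and building one graph for each pattern of pairwise values. Here those values are instead stored in vertex labels, so that they can change as the tokens move. The zero-sum labels resemble the gadgets of Cai, Fürer and Immerman [4]. The rules in Section 3 are a grid version of the "toll booths" of [3].

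## 2. From an equation to a graph

Let $k\ge 3$ and let $X=X_1\times\dots\times X_k$ be a product of finite sets. Call $F:X\to\mathbb Z$ *pairwise* if

$$F(x)=\sum_{i<j}f_{ij}(x_i,x_j)$$

for some integer-valued functions $f_{ij}$. Let $Z(F)$ be the graph on the zeros of $F$ in which $x$ and $x'$ are adjacent if $x_i\ne x_i'$ for exactly one $i$.

**Lemma 2.** *Let $F$ be pairwise with values in $\{0,\dots,p-1\}$, and let $a,b$ be at finite distance $\Delta$ in $Z(F)$. Then $D(n,k)\ge\Delta$ for all $n\ge p^{k-2}\sum_i|X_i|$. The same holds for sliding.*

*Proof.* Since $F(a)=0$, subtracting the constant $f_{ij}(a_i,a_j)$ from each $f_{ij}$ does not change $F$. So assume that every $f_{ij}(a_i,a_j)$ is $0$. Write $f_{ji}(x_j,x_i)=f_{ij}(x_i,x_j)$.

The vertex set of $G$ is the disjoint union of cliques $V_1,\dots,V_k$. A vertex of $V_i$ is a pair $(x_i,c_i)$, where $x_i\in X_i$ and $c_i=(c_{ij})_{j\ne i}$ is a list of $k-1$ residues modulo $p$ **with sum zero**. Thus $|V_i|=p^{k-2}|X_i|$. For $i\ne j$, the vertices $(x_i,c_i)\in V_i$ and $(x_j,c_j)\in V_j$ are non-adjacent exactly when

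$$c_{ij}+c_{ji}\equiv f_{ij}(x_i,x_j)\pmod p. \tag{3}$$

An independent $k$-set has one vertex $(x_i,c_i)$ in each $V_i$. We say that it *lies over* $x=(x_1,\dots,x_k)$.

*Walks in $\mathcal R_k(G)$ project to $Z(F)$.* If an independent $k$-set lies over $x$, then summing (3) over all $i<j$ gives $F(x)\equiv0\pmod p$, so $F(x)=0$. A jump replaces a vertex by another in the same clique $V_i$. It is therefore a slide, and it changes at most one $x_i$.

*Walks in $Z(F)$ lift to $\mathcal R_k(G)$.* Suppose that an independent $k$-set lies over $x$, and let $x'$ be a zero of $F$ that differs from $x$ only in position $i$. For $j\ne i$, put

$$c'_{ij}=c_{ij}+f_{ij}(x_i',x_j)-f_{ij}(x_i,x_j).$$

These residues sum to $F(x')-F(x)=0$, so $(x_i',c_i')\in V_i$. Replacing $(x_i,c_i)$ by $(x_i',c_i')$ preserves (3), so it is a jump to an independent set over $x'$.

The vertices $(a_i,0)\in V_i$ form an independent set $I$ over $a$. By lifting, $I$ is connected to some set $J$ over $b$. By projecting, the distance from $I$ to $J$ is at least $\Delta$. To reach exactly $n$ vertices, add vertices adjacent to everything; this does not change $\mathcal R_k(G)$. ∎

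## 3. A back-and-forth path in a grid

Let $L$ be a positive multiple of 4. Let $S_m$ be the set of $u\in\{0,\dots,L\}^m$ that obey the following *rule* for each pair $s<t$:

> If $u_t\equiv1\pmod 4$ then $u_s=L$, and if $u_t\equiv3\pmod4$ then $u_s=0$.

The corners $\mathbf 0=(0,\dots,0)$ and $\mathbf L=(L,\dots,L)$ belong to $S_m$. For example, this is $S_2$ for $L=4$, with $u_2$ increasing upwards:

```
● ● ● ● ●
● · · · ·
● ● ● ● ●
· · · · ●
● ● ● ● ●
```

A *unit step* changes one coordinate by $\pm1$. A *king step* changes each coordinate by $-1$, $0$ or $1$.

**Lemma 3.** *Within $S_m$, one can go from $\mathbf 0$ to $\mathbf L$ by unit steps, and every walk from $\mathbf 0$ to $\mathbf L$ by king steps has length at least $(L/2)^m$.*

*Proof.* This is clear for $m=1$, and we use induction. For $m\ge2$, the layer $u_m=h$ of $S_m$ is

- a copy of $S_{m-1}$ if $h$ is even;
- the single point $(\mathbf L,h)$ if $h\equiv1\pmod 4$;
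- the single point $(\mathbf 0,h)$ if $h\equiv3\pmod 4$.

For the first claim, cross the even layers alternately forwards and backwards, passing through the single points between them. The last layer is crossed forwards because $4\mid L$.

A walk by king steps starts in layer $0$ and makes its first visits to the layers $1,3,\dots,L-1$ in this order. Deleting the last coordinate gives a walk by king steps in $S_{m-1}$, which at these moments is at $\mathbf 0,\mathbf L,\mathbf 0,\dots$. So it travels between the two corners at least $L/2$ times, and each trip takes at least $(L/2)^{m-1}$ steps. ∎

## 4. Proof of Theorem 1

The first $k-1$ tokens will jointly hold a point of $S_m$. The last token will hold their approximate sum, which prevents any of them from moving far in one jump.

Let $d\ge1$, $L=2^{d+1}$ and $m=(k-1)d$. Put

$$X_1=\dots=X_{k-1}=\{0,\dots,L\}^d,\qquad X_k=\{0,\dots,kL\}^d.$$

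For $x\in X$, let $u\in\{0,\dots,L\}^m$ be the concatenation of $x_1,\dots,x_{k-1}$, and let $z=x_k-(x_1+\dots+x_{k-1})\in\mathbb Z^d$. Define

$$F(x)=\sum_{r=1}^d z_r(z_r-1)+\#\{\text{rules of }S_m\text{ violated by }u\}. \tag{4}$$

This function is pairwise, since each monomial of the quadratic part, and each rule, involves at most two of the $x_i$. Each $z_r(z_r-1)$ lies between $0$ and $(kL)^2$, and there are fewer than $(kd)^2$ rules. Hence $0\le F<p$ for $p=2(kdL)^2$, and

$$F(x)=0\iff u\in S_m\ \text{ and }\ z\in\{0,1\}^d.$$

We denote each zero by its pair $(u,z)$, which determines it. Let $a=(\mathbf 0,0)$ and $b=(\mathbf L,0)$.

**The zeros $a$ and $b$ are connected in $Z(F)$.** Suppose that $u,u'\in S_m$, and that $u'$ is obtained from $u$ by adding a standard basis vector $e$ to the block $x_i$. Adding $e$ first to $x_k$ and then to $x_i$ gives the path

$$(u,0),\ (u,e),\ (u',0)$$

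in $Z(F)$. Such paths can be traversed in either direction, so we can follow the unit steps of Lemma 3.

**They are far apart.** Consider an edge of $Z(F)$. If it changes $x_k$, then $u$ is unchanged. If it changes $x_i$ for some $i<k$, then $x_i'-x_i=z-z'\in\{-1,0,1\}^d$. In both cases $u$ makes a king step in $S_m$. By Lemma 3, the distance from $a$ to $b$ is at least $(L/2)^m=2^{(k-1)d^2}$.

**Counting vertices.** We have

$$p^{k-2}\sum_i|X_i|\le(8k^2d^24^d)^{k-2}\cdot k\,(4k\,2^d)^d\le 2^{d^2+Ad},$$

where $A>0$ depends only on $k$. Given a large $n$, set $\lambda=\sqrt{\log_2n}$ and $d=\lfloor\lambda-A\rfloor$. Then $d^2+Ad\le\lambda^2$ and $d^2\ge\lambda^2-2(A+1)\lambda$. Lemma 2 now gives

$$D(n,k)\ge2^{(k-1)d^2}\ge n^{k-1}\,2^{-2(k-1)(A+1)\sqrt{\log_2 n}},$$

and the same bound for sliding. ∎

## 5. The upper bound

The upper bound in (2) is proved in [3] with the hypergraph removal lemma. For every $k$, the following classical result suffices.

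**Theorem (Ruzsa and Szemerédi [6]; see [5, §1] for this form).** *Let $\rho(n)$ be the largest number of triangles in an $n$-vertex graph in which every edge lies in at most one triangle. Then $\rho(n)=o(n^2)$.*

**Proposition 4.** *For $n\ge k\ge3$,*

$$\binom k3D(n,k)\le3\binom n{k-3}\rho(n).$$

*In particular, $D(n,k)=o(n^{k-1})$ for fixed $k\ge 3$.*

*Proof.* Let $I_0,\dots,I_D$ be a shortest path in $\mathcal R_k(G)$, and let $\mathcal F=\{I_0,I_3,I_6,\dots\}$. Then $|\mathcal F|>D/3$, and distinct members of $\mathcal F$ are at distance at least 3.

Fix a set $T$ of $k-3$ vertices. Form a graph $H$ on $V(G)$ by placing a triangle on $I\setminus T$ for each $I\in\mathcal F$ that contains $T$.

Let $Q$ be the vertex set of any triangle of $H$. The set $T\cup Q$ is independent in $G$, because each pair of its vertices lies in a member of $\mathcal F$. The members that supply the three edges of $Q$ are all within distance 1 of $T\cup Q$. They therefore coincide, and so $T\cup Q\in\mathcal F$.

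Thus the triangles of $H$ correspond exactly to the members of $\mathcal F$ that contain $T$. No two share an edge, since no two members of $\mathcal F$ are adjacent. Hence at most $\rho(n)$ members contain $T$. Summing over $T$ gives $\binom k3|\mathcal F|\le\binom n{k-3}\rho(n)$. ∎

**Remark.** As in [3], the constant in the exponential factor is not optimised. The construction of [3] has two additional features, not part of (1) or (2), that are not claimed here: its configuration graph is connected, and it accepts any progression-free set as input.
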